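\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\numberwithin{equation}{section}
\title[Involutions and automorphisms of triality groups]
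{Involutions and automorphisms of triality groups over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\rho$ be an automorphism of order dividing three of a commutative
local ring in which $6$ is a unit. Bunina, Berezovskiy, and Makadiya
showed that each automorphism of the associated triality groups is,
in exactly one way, the product of an adjoint conjugation and a ring
automorphism commuting with $\id+\rho+\rho^2$.
We give a short proof of their classification and of their relative
rigidity theorem. Root subgroups are located inside the centralizer
of an involution, a central product of four copies of $\SL_2$.
The coefficient automorphisms come from a Lie ring whose bracket
involves only multiplication and trace.
No calculation uses matrices larger than $2\times2$.
In the relative theorem, rigidity no longer requires $1/3$,
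and the converse no longer requires a local target.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

We give a short proof of the theorem of Bunina, Berezovskiy, and
Makadiya \cite{BBM} on abstract automorphisms of triality groups over
local rings. The main point is that it is enough to normalize two
commuting involutions. Once they are in standard position, a
homomorphism that is residually standard on the parameter-one root
elements preserves all root subgroups.

The field case is due to Steinberg, Humphreys, and Borel and Tits
\cite{Steinberg1960,Humphreys,BT}.
Bunina treated split $G_2$ over local rings with $1/6$ \cite{BuninaG2}.
Gvozdevsky \cite{Gvozdevsky} described isomorphisms for a large class
of isotropic adjoint group schemes; the groups below, however, need
not come from a reductive group scheme over the fixed ring.
Bunina and Makadiya \cite{BM} pass to arbitrary commutative rings,
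using \cite{BBM} as their local input for triality.

In \cite{BBM}, the constant root elements are normalized by polynomial
elimination and a $23\times23$ Jacobian determinant, and the root
subgroups are recognized by solving linear systems in $64$ unknowns.
The coefficient automorphisms are obtained from a centrality theorem
for a Steinberg-type cover. A separate commutator calculation shows
that the reduction kernel is characteristic.
None of these steps is needed here, and no result of
\cite{BBM,BM,BuninaG2,Gvozdevsky} is assumed.
We use the basic structure of split groups \cite{Steinberg,Conrad},
Hensel's lemma, and faithfully flat descent of points.
Like \cite{BBM}, we also quote the classical simplicity and automorphism
theorems over fields; they are stated in Theorem~\ref{thm:fields}.

\subsection{The groups and their automorphisms}

Rings are commutative, and rings and ring maps are unital.
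Following \cite{BBM}, we call $(R,\rho)$ a \emph{coefficient pair}
if $R\ne0$, $\rho\in\Aut(R)$, and $\rho^3=\id$.
Its fixed ring is $R_0$ and its trace is $T=\id+\rho+\rho^2$.
A ring map between two pairs is \emph{trace-preserving} if it
intertwines their traces. The trace-preserving automorphisms of $R$
form the group $\Aut_T(R,\rho)$.

Let $\pi:\bG_P\to\bG_Q$ be the central isogeny from the simply
connected to the adjoint pinned split group of type $D_4$ over
$\mathbb Z$. Here $P$ and $Q$ are the weight and root lattices.
Denote the middle simple root by $a=\alpha_2$ and the outer ones by
$(b_0,b_1,b_2)=(\alpha_4,\alpha_1,\alpha_3)$.
The group $\mathfrak S_3$ acts by pinned automorphisms permuting the
$b_i$; let $\tau$ be the cycle $b_i\mapsto b_{i+1}$. Put
\[
 \delta=\tau\rho,\qquad
 G_\Lambda(R)=\bG_\Lambda(R)^\delta\qquad(\Lambda=P,Q).
\]
Identifying the three $b_i$ with a single root $b$ folds $D_4$ onto
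the relative system $G_2$. Each $\gamma\in G_2$ has a root map
$y_\gamma:R_\gamma\to G_\Lambda(R)$, where $R_\gamma$ is $R_0$ if
$\gamma$ is long and $R$ if $\gamma$ is short. The simple ones are
\[
 y_a(v)=x_a(v),\qquad
 y_b(t)=x_{b_0}(t)\,x_{b_1}(\rho t)\,x_{b_2}(\rho^2t),
\]
and the others are their Weyl conjugates, specified in
Section~\ref{sec:coordinates}. The images of these maps generate
$E_\Lambda(R)$. We write $E_R=E_Q(R)$ and call
$(y_\gamma(1))_{\gamma\in G_2}$ the \emph{frame}.
Finally, $\Int(g)$ is the map $x\mapsto gxg^{-1}$, and $\Ad_P$ is the
action of $\bG_Q$ on $\bG_P$ induced by conjugation.

\begin{maintheorem}\label{thm:A}
Let $(R,\rho)$ be a coefficient pair with $R$ local and $6\in R^\times$.
\begin{enumerate}
\item One has $G_P(R)=E_P(R)$, and $\pi$ restricts to an isomorphism
$\pi_E:E_P(R)\to E_Q(R)$.
\item If $\eta\in\Aut_T(R,\rho)$, then $E_Q(R)$ has an automorphism
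$\phi_\eta$ with $\phi_\eta(y_\gamma(t))=y_\gamma(\eta t)$ for all
$\gamma$ and $t\in R_\gamma$. Exactly one automorphism $\Phi_\eta$
of $G_Q(R)$ restricts to $\phi_\eta$.
\item The maps sending $(g,\eta)$ to
\[
 \Int(g)\circ\phi_\eta,\qquad
 \Int(g)\circ\Phi_\eta,\qquad
 \Ad_P(g)\circ\pi_E^{-1}\circ\phi_\eta\circ\pi_E
\]
are bijections from $G_Q(R)\times\Aut_T(R,\rho)$ onto the automorphism
groups of $E_Q(R)$, $G_Q(R)$, and $G_P(R)=E_P(R)$, respectively.
\end{enumerate}
\end{maintheorem}

This is the full classification of \cite{BBM}. In particular, $\rho$
may be trivial on $R$ or on its residue field, and no finiteness or
completeness condition is placed on $R$.

\subsection{The relative theorem and the proof}

We deduce Theorem~\ref{thm:A} from the next statement.
Over a local ring, a bar denotes reduction modulo the maximal ideal,
and $\equiv$ denotes equality of reductions.

\begin{maintheorem}\label{thm:B}
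Let $(S,\rho_S)$ and $(A,\rho_A)$ be coefficient pairs.
\begin{enumerate}
\item Suppose that $A$ is local and $2\in A^\times$.
Let $\Psi:E_S\to E_A$ be a homomorphism, and let $h\in G_Q(A)$ satisfy
$h^{-1}\Psi(y_\gamma(1))h\equiv y_\gamma(1)$ for all $\gamma$.
Then there is exactly one pair, consisting of $g\in G_Q(A)$ and a
trace-preserving ring map $\eta:S\to A$ with $\eta(S_0)\subseteq A_0$,
for which
\[
 \Psi(y_\gamma(t))=g\,y_\gamma(\eta t)\,g^{-1}
 \qquad(\gamma\in G_2,\ t\in S_\gamma).
\]
Moreover, $g\equiv h$.
\item Suppose that $6\in A^\times$. Any trace-preserving ring map
$\eta:S\to A$ sends $S_0$ into $A_0$, and
$y_\gamma(t)\mapsto y_\gamma(\eta t)$ extends to a unique homomorphism
$\phi_\eta:E_S\to E_A$.
\end{enumerate}
\end{maintheorem}

The relative theorem of \cite{BBM} is the case in which $A$ is local
and $6\in A^\times$ in both parts.

There are three steps. First, over the strict Henselization of $A$,
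two square roots conjugate the images of two torus involutions to
their standard values. The image of each root subgroup then lies in
a central product of four groups $\SL_2$, where a few commutation
relations make it unitriangular. The final conjugator is unique and
therefore descends to $A$.

Second, the $\mathfrak S_3$-symmetry of the Chevalley basis shows that
the bracket of the $\delta$-fixed Lie ring is expressed through
multiplication and $T$. A trace-preserving map thus acts on this Lie
ring, and hence on the groups.

Third, if a normal subgroup of $E_R$ is not contained in the reduction
kernel, the open cell shows that the quotient is nilpotent.
Since $E_R$ is perfect, the quotient is trivial.

Several of these ideas have a history. Starting with involutions is
the classical method for linear groups \cite{Dieudonne}, used for
Chevalley groups over local rings by Bunina \cite{BuninaG2}.
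Involution centralizers built from commuting groups $\SL_2$ underlie
the characterization of the finite groups $G_2(q)$ and ${}^3D_4(q)$
begun in \cite{FW}. Descent by uniqueness appears in
\cite{Gvozdevsky,BBM,BM}. The second step adapts the construction of
field automorphisms in \cite[\S12.2]{Carter}, and the third adapts the
simplicity argument of Iwasawa and Tits \cite{Iwasawa,Tits}.
From \cite{BBM} we retain the use of the frame, the reduction to a
relative theorem, the recovery of the ring map, and the comparison
of the four groups. Proofs of these parts are included.

Section~\ref{sec:coordinates} sets up the root maps.
Sections~\ref{sec:normalization} and~\ref{sec:recovery} prove
Theorem~\ref{thm:B}(1), Section~\ref{sec:lie} proves
Theorem~\ref{thm:B}(2), and Section~\ref{sec:classification} completes
the classification.

\section{Root maps and local structure}\label{sec:coordinates}

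We choose coordinates on which $\mathfrak S_3$ acts without signs,
and record the consequences of the Bruhat decomposition that we need.

\subsection{Root maps}

Normalize the inner product by $(r,r)=2$ and identify the roots of
$D_4$ with their coroots. The positive roots are
\[
 a,\quad b_i,\quad c_i=a+b_i,\quad d_i=e-b_i,\quad
 e=a+b_0+b_1+b_2,\quad f=a+e\qquad(i=0,1,2).
\]
Thus $\pm a,\pm e,\pm f$ are the long relative roots. Above each
short relative root $\gamma\in\{\pm b,\pm c,\pm d\}$ lie three
orthogonal absolute roots $\gamma_0,\gamma_1,\gamma_2$, with
$(-\gamma)_i=-\gamma_i$. We shall use
\begin{equation}\label{eq:products}
 (b_i,a)=-1,\qquad (b_i,e)=1,\qquad (b_i,f)=0,\qquad
 (a,f)=(e,f)=(d_i,f)=1.
\end{equation}

In $\SL_2$, let $x_+(t)$ and $x_-(t)$ be the upper and lower
unitriangular matrices with entry $t$, and put
\begin{equation}\label{eq:braid}
 \omega=x_+(1)x_-(-1)x_+(1)=x_-(-1)x_+(1)x_-(-1).
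\end{equation}
The pinning gives homomorphisms $j_r:\SL_2\to\bG_P$ for the simple
roots $r$. The elements $w_a=j_a(\omega)$ and
$w_b=\prod_i j_{b_i}(\omega)$ generate a subgroup $\mathcal T$ of
$\bG_P(\mathbb Z)$, fixed pointwise by $\mathfrak S_3$.
Its image in the Weyl group is $W(D_4)^\tau=W(G_2)$
\cite[Theorem~32]{Steinberg}. Put
\[
 n_a=n_b=1,\qquad n_c=w_a,\qquad n_d=w_b^{-1}w_a,\qquad
 n_e=w_b^{-1},\qquad n_f=w_aw_b^{-1}.
\]
For positive $\gamma$, define $j_\gamma=\Int(n_\gamma)\circ j_a$ in the
long case and $j_{\gamma_i}=\Int(n_\gamma)\circ j_{b_i}$ in the short
case. For each positive absolute root $r$, put
$x_{\pm r}(t)=j_r(x_\pm(t))$ and $h_r(u)=j_r(\diag(u,u^{-1}))$.
By construction, $\mathfrak S_3$ fixes the maps attached to long
relative roots and permutes the indices $i$ on the others.
The relative root maps are
\[
 y_\gamma(v)=x_\gamma(v)\quad(\gamma\text{ long}),\qquad
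 y_\gamma(t)=\prod_{i=0}^2x_{\gamma_i}(\rho^it)\quad(\gamma\text{ short}).
\]
They are injective and additive, and they agree with those of
\cite[\S2.2]{BBM}. We use the same symbols after composition with $\pi$.
If $\gamma$ is positive and $\beta\in\{a,b\}$ has the same length, then
\begin{equation}\label{eq:transport}
 y_{\pm\gamma}(t)=n_\gamma y_{\pm\beta}(t)n_\gamma^{-1},\qquad
 y_{-\beta}(t)=w_\beta y_\beta(-t)w_\beta^{-1}.
\end{equation}
The frame is defined over $\mathbb Z$ and generates a subgroup
$\Gamma\supseteq\mathcal T$ of $\bG_P(\mathbb Z)$.
By \eqref{eq:braid} and \eqref{eq:transport}, the four elements
$y_{\pm a}(1),y_{\pm b}(1)$ already generate $\Gamma$.

Let $\bT_\Lambda$ and $\bU^\pm$ be the torus and the maximal unipotent
subgroups of the pinning, and let $\bU_\gamma$ be the product of the
absolute root subgroups above $\gamma\in G_2$. Denote the groups of
$\delta$-fixed $R$-points by $H_\Lambda$, $U^\pm$, and $U_\gamma$.
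Uniqueness of root coordinates gives $U_\gamma=y_\gamma(R_\gamma)$ and
$U^\pm=\prod_{\gamma>0}U_{\pm\gamma}$.
The group $H_\Lambda$ normalizes each $U_\gamma$, and $\mathcal T$
permutes the $U_\gamma$ through $W(G_2)$.

Put $t\times u=\rho(t)\rho^2(u)+\rho^2(t)\rho(u)$ and
$[x,y]=xyx^{-1}y^{-1}$. We have $a+b_i=c_i$ and $c_i+b_j=d_l$ for
$\{i,j,l\}=\{0,1,2\}$, while $c_i+b_i$ is not a root.
By $\mathfrak S_3$-symmetry, the corresponding structure constants
$\epsilon,\epsilon'\in\{\pm1\}$ do not depend on the indices.
Chevalley's formula, read modulo roots of greater height, gives
\begin{equation}\label{eq:commutators}
 [y_a(v),y_b(t)]\in y_c(\epsilon vt)\,U_dU_eU_f,\qquad
 [y_c(t),y_b(u)]\in y_d(\epsilon'\,t\times u)\,U_eU_f.
\end{equation}

Our two involutions are
\[
 z=h_f(-1)=j_f(\omega)^2,\qquad z'=h_a(-1)=j_a(\omega)^2.
\]
They generate $V=\{1,h_a(-1),h_e(-1),h_f(-1)\}\subseteq\Gamma$,
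which is normalized by $\mathcal T$.
By \eqref{eq:products}, conjugation by $z$ fixes $U_{\pm f}$ and
$U_{\pm b}$ pointwise and inverts $U_a$, while conjugation by $z'$
inverts $U_b$.

\subsection{Factorization over a local ring}

Here $R$ is local with residue field $k$, and $2\in R^\times$.
In such a ring the only square roots of $1$ are $\pm1$, and their
residues are distinct.

\begin{lemma}[Open cell]\label{lem:cell}
Let $g\in\bG_\Lambda(R)$. Suppose that $\bar g$ lies in the Bruhat cell
of $w\in W(D_4)$, and let $n\in\bG_\Lambda(\mathbb Z)$ represent $w$.
Then $g=nu^-hu^+$ for unique $u^\pm\in\bU^\pm(R)$ and
$h\in\bT_\Lambda(R)$. If $g\in G_\Lambda(R)$, one may take $n$ from
$\mathcal T$, and then $u^\pm\in U^\pm$ and $h\in H_\Lambda$.
\end{lemma}

\begin{proof}
Multiplication identifies $\bU^-\times\bT_\Lambda\times\bU^+$ with an
open subscheme $\Omega$ of $\bG_\Lambda$ \cite[Theorem~5.1.13]{Conrad},
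and the cell of $w$ is contained in $n\Omega(k)$.
The point $n^{-1}g$ sends the closed point of $\Spec R$ into $\Omega$,
so it lies in $\Omega(R)$.
If $g$ is $\delta$-fixed, disjointness of the Bruhat cells gives
$\tau(w)=w$, so $w$ is represented in $\mathcal T$.
Uniqueness then makes the three factors $\delta$-fixed.
\end{proof}

\begin{proposition}[The four groups]\label{prop:groups}
\leavevmode
\begin{enumerate}
\item One has $G_\Lambda(R)=E_\Lambda(R)H_\Lambda$ and $G_P(R)=E_P(R)$.
\item The map $\pi_E:E_P(R)\to E_R$ is an isomorphism.
\item One has $E_R=[E_R,E_R]=[G_Q(R),G_Q(R)]$.
\item If $3\in R^\times$, the reductions $E_R\to E_k$ and
$G_Q(R)\to G_Q(k)$ are onto.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first equality follows from Lemma~\ref{lem:cell}, since
$H_\Lambda$ normalizes $U^+$. An element of $H_P$ has the form
$h_a(v)\prod_ih_{b_i}(\rho^iu)$ with $v\in R_0^\times$ and
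$u\in R^\times$. It is elementary because
$\diag(u,u^{-1})=x_+(u)x_-(-u^{-1})x_+(u)\omega^{-1}$.

(2) The kernel of $\pi$ on $R$-points is
$\operatorname{Hom}(P/Q,\{\pm1\})$. Its three nontrivial elements are
permuted cyclically by $\delta$, so $\pi_E$ is injective.
Its image contains the generators of $E_R$.

(3) We have $y_a(v)=[z,y_a(-v/2)]$ and $y_b(t)=[z',y_b(-t/2)]$,
so $E_R$ is perfect by \eqref{eq:transport}.
By (1), it is normal in $G_Q(R)$ with abelian quotient.

(4) If $t\in R$ has fixed residue, then $T(t)/3\in R_0$ has the same
residue. Hence root elements lift. So do the fixed torus points,
because $(b_0,a)$ identifies $H_Q$ with $R^\times\times R_0^\times$.
Now apply (1) over $k$.
\end{proof}

\section{Normalization of the root subgroups}\label{sec:normalization}

We first work in the split groups over a strictly Henselian local
ring $B$ with $2\in B^\times$. No automorphism of $B$ is involved.

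Recall the following facts \cite[\S\S18.5, 18.8]{EGA}.
Every local ring has a faithfully flat local map to a strictly
Henselian one, that is, a Henselian local ring with separably closed
residue field. If a morphism of $B$-schemes is \'etale at a point
$\bar x$ over the residue field, then each $B$-point lifting the image
of $\bar x$ has exactly one preimage lifting $\bar x$ (Hensel's lemma).
In particular, all units of $B$ are squares and
$\pi:\bG_P(B)\to\bG_Q(B)$ is onto.

Let $\mathfrak g$ be the Lie algebra of $\bG_P$. It agrees with that of
$\bG_Q$ once $2$ is inverted. Write $\xi_r\in\mathfrak g$ for the root
vector tangent to $x_r$. Let $M\in\SL_2(B)$ have first column $(p,q)$.
For absolute roots $r>0$ and $s$, the root strings give
\begin{equation}\label{eq:strings}
 \Ad(j_r(M))\,\xi_s=
 \begin{cases}
  \xi_s,&(s,r)=0,\\
  p\,\xi_s\pm q\,\xi_{s-r},&(s,r)=1.
 \end{cases}
\end{equation}
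In the second case, $\xi_s$ and $\xi_{s-r}$ span the standard module
of $\SL_2(B)$.

\subsection{The centralizer of an involution}

The roots in $\Delta=\{f,b_0,b_1,b_2\}$ are mutually orthogonal.
Their rank-one subgroups therefore commute, and we have a homomorphism
\[
 j:\SL_2(B)^\Delta\to\bG_P(B),\qquad
 (M_r)\mapsto\prod_{r\in\Delta}j_r(M_r).
\]

\begin{lemma}[Centralizer of $z$]\label{lem:centralizer}
The image of $j$ is the centralizer of $z$ in $\bG_P(B)$.
\end{lemma}

\begin{proof}
The image centralizes $z=j_f(-1)$. It contains $\bT_P(B)$, because
units are squares and $h_a(u^2)=h_f(u)\prod_ih_{b_i}(u)^{-1}$.

Let $g$ commute with $z$. Over the residue field, write
$\bar g=umu'$, with $u,u'$ in $\bU^+$ and $m$ in the normalizer of
$\bT_P$. The factor $m$ is determined by $\bar g$, so it commutes with
$z$. Its Weyl image $w$ therefore satisfies $wf-f\in2Q$.
Nonzero vectors of $2Q$ have squared length at least $8$, which forces
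$wf=\pm f$. The stabilizer of the dominant root $f$ is generated by the
reflections in the $b_i$. Thus $w$ is represented by a product $n$ of
elements $j_r(\omega)$ with $r\in\Delta$.

By Lemma~\ref{lem:cell}, $n^{-1}g=u^-hu^+$. Conjugation by $z$ fixes
this element and multiplies its coordinate at a root $r$ by
$(-1)^{(r,f)}$. This sign is $-1$ unless $r\in\pm\Delta$.
Hence only roots in $\pm\Delta$ occur in $u^\pm$, and $g$ lies in the
image of $j$.
\end{proof}

Let $D\subseteq\bG_Q(B)$ be the image of $\pi j$. In $\bG_Q(B)$ put also
$D_\gamma=j_\gamma(\SL_2(B))$ for $\gamma=e,f$, and
$D_b=\prod_ij_{b_i}(\SL_2(B))$.
If $X=\pi j((M_r))$, then $X$ acts on the copy of $\mathfrak{sl}_2$
attached to $r\in\Delta$ as conjugation by $M_r$.
So $X$ determines each $M_r$ up to sign, and the same is true over the
residue field. We call the $M_r$ the \emph{components} of $X$.
For every $r\in\Delta$, the number $(a,r)$ is odd and the numbers
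$(b_i,r)$ are even. Consequently,
\begin{equation}\label{eq:signs}
 j_r(-1)=z\quad\text{in }\bG_Q(B)\qquad(r\in\Delta).
\end{equation}

\begin{lemma}[Separation]\label{lem:separation}
Let $\{\beta,\beta'\}=\{b,f\}$. Suppose that $X\in D$ commutes with
elements $Y_\pm\in D$ satisfying $Y_\pm\equiv y_{\pm\beta}(1)$.
Then the components of $X$ at the roots above $\beta$ are $\pm1$,
and $X\in D_{\beta'}$.
\end{lemma}

\begin{proof}
Let $M$ and $N_\pm$ be the components of $X$ and $Y_\pm$ at one such
root, with signs chosen so that $N_\pm\equiv x_\pm(1)$.
For $N\in\{N_+,N_-\}$, the matrix $MNM^{-1}$ is $N$ or $-N$.
It is $N$, since the trace of $N$ is a unit.
The matrices $N_+,N_-$ generate the full matrix algebra over the residue
field, hence over $B$ by Nakayama's lemma. Thus $M$ is scalar, and
$M=\pm1$. The last assertion follows from \eqref{eq:signs}.
\end{proof}

\begin{lemma}[Centralizer of the frame]\label{lem:frame}
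For any ring $C$ with $2\in C^\times$, only the identity of $\bG_Q(C)$
commutes with the frame.
\end{lemma}

\begin{proof}
The ring $C$ embeds in the product of the strict Henselizations of its
localizations at maximal ideals, so we may assume $C=B$.
Let $g$ commute with the frame. A lift of $g$ to $\bG_P(B)$ commutes
with $j_f(\omega)$ up to a central element of order at most two.
It therefore commutes with $j_f(\omega)^2=z$, and $g\in D$.
Lemma~\ref{lem:separation}, applied for both values of $\beta$, and
\eqref{eq:signs} give $g\in\{1,z\}$. But $z$ does not commute with
$y_a(1)$.
\end{proof}

\subsection{Normalization over a strictly Henselian ring}

Let $(S,\rho_S)$ be any coefficient pair. In this subsection,
$U_\gamma$ denotes the root subgroup of $E_S$, and $x_S\in E_S$ is the
image of $x\in\Gamma$.

\begin{proposition}[Split normalization]\label{prop:split}
Let $\Psi:E_S\to\bG_P(B)$ be a homomorphism with
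$\Psi(y_\gamma(1))\equiv y_\gamma(1)$ for all $\gamma$.
There is $g\in\bG_Q(B)$, $g\equiv1$, such that
$\Int(g^{-1})\circ\pi\circ\Psi$ fixes the frame and maps each
$U_\gamma$ into $\bU_\gamma(B)$.
\end{proposition}

\begin{proof}
\emph{The involutions.}
The squaring map of $\bG_P$ has differential $2$ at the identity,
so it is \'etale there. By Hensel's lemma, each element congruent to
$1$ has a unique square root congruent to $1$.
Put $s=\Psi(z_S)$. Then $s^2=1$ and $s\equiv z$; let $q$ be this square
root of $sz$. Conjugation by $z$ inverts $sz$, and hence inverts $q$.
Therefore
\[
 qzq^{-1}=q^2z=s.
\]
Replacing $\Psi$ by $\Int(q^{-1})\circ\Psi$, we obtain $\Psi(z_S)=z$.
Now repeat the construction with $z'$. The second square root commutes
with $z$, because $\Psi(z'_S)z'$ does. We may thus assume
\begin{equation}\label{eq:normalized}
 \Psi(x_S)\equiv x\quad(x\in\Gamma),\qquad
 \Psi(x_S)=x\quad(x\in V).
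\end{equation}
Put $\psi=\pi\circ\Psi$. We claim that \eqref{eq:normalized} implies
$\psi(U_\gamma)\subseteq\bU_\gamma(B)$ for all $\gamma$.
For $n\in\mathcal T$, the map $\Int(n^{-1})\circ\Psi\circ\Int(n_S)$
again satisfies \eqref{eq:normalized}. So an inclusion proved for one
relative root transfers to all roots of that length.

\smallskip\noindent\emph{The rank-one factors.}
The groups $U_{\pm f}$ and $U_{\pm b}$ commute with $z_S$.
By Lemma~\ref{lem:centralizer}, $\psi$ maps them into $D$.
Since $U_{\pm f}$ commutes with $U_{\pm b}$,
Lemma~\ref{lem:separation} gives
\[
 \psi(U_f)\subseteq D_f,\qquad \psi(U_b)\subseteq D_b.
\]
By symmetry, $Y=\psi(y_e(1))$ lies in $D_e$. It commutes with
$\psi(U_f)$ and $\psi(U_b)$, since $e+f$ and $e+b_i$ are not roots.
If $(r,e)=-1$, then $\Ad(Y)\xi_r$ is a combination of $\xi_r$ and
$\xi_{r+e}$. The coefficient of $\xi_{r+e}$ is a unit, because
$Y\equiv x_e(1)$. Hence, for $X$ in $\psi(U_f)$ or $\psi(U_b)$,
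\begin{equation}\label{eq:shift}
 (r,e)=-1,\quad \Ad(X)\xi_r=\xi_r
 \quad\Longrightarrow\quad \Ad(X)\xi_{r+e}=\xi_{r+e}.
\end{equation}

\smallskip\noindent\emph{Long roots.}
Let $X=j_f(M)\in\psi(U_f)$. As $(b_0,f)=0$, it fixes $\xi_{-b_0}$.
By \eqref{eq:shift}, it also fixes $\xi_{d_0}$.
Since $(d_0,f)=1$, formula \eqref{eq:strings} shows that $M$ has first
column $(1,0)$. Thus $X\in\bU_f(B)$.

\smallskip\noindent\emph{Short roots.}
Let $X=\prod_ij_{b_i}(M_i)\in\psi(U_b)$, and let $(p_i,q_i)$ be the
first column of $M_i$. The element $X$ fixes $\xi_{-f}$, so it fixes
$\xi_{-a}$ by \eqref{eq:shift}. By \eqref{eq:strings}, the coefficients
of $\xi_{-a}$ and $\xi_{-c_i}$ in $\Ad(X)\xi_{-a}$ are $p_0p_1p_2$ and
$\pm q_i\prod_{l\ne i}p_l$. Hence $p_0p_1p_2=1$ and all $q_i$ vanish.
This means that
\[
 X=hu,\qquad h=\prod_ih_{b_i}(p_i)\in\bT_Q(B),\quad a(h)=1,\quad
 u\in\bU_b(B).
\]

Consider first $X=\psi(y_b(1))$. Then $h\equiv1$.
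By \eqref{eq:normalized}, $z'Xz'^{-1}=X^{-1}$, and comparison of the
torus factors gives $h^2=1$. So $h=1$, and
$\psi(y_b(1))=\prod_ix_{b_i}(u_i)$ with $u_i\equiv1$.
An arbitrary $X=hu\in\psi(U_b)$ commutes with this element.
Since $\bU_b$ is commutative and the $u_i$ are units, $b_i(h)=1$ for
all $i$. All four simple roots are now trivial on $h$, so $h=1$ in the
adjoint torus. This proves the claim.

\smallskip\noindent\emph{The frame.}
The four root coordinates of $\psi(y_a(1))$ and $\psi(y_b(1))$ are
congruent to $1$. The simple roots form a basis of $Q$, so conjugation
by an element of $\bT_Q(B)$ congruent to $1$ makes all four equal to
$1$. This conjugation preserves every $\bU_\gamma(B)$.

Let $\beta\in\{a,b\}$, and write
$\psi(y_{-\beta}(1))=\prod_rx_{-r}(v_r)$, where $r$ runs over the roots
above $\beta$ and $v_r\equiv1$. Apply $\psi$ to relation
\eqref{eq:braid} for $y_{\pm\beta}$. For each $r$, the matrices
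\[
 x_+(1)x_-(-v_r)x_+(1),\qquad x_-(-v_r)x_+(1)x_-(-v_r)
\]
act in the same way on $\mathfrak{sl}_2$, so they agree up to sign.
They are congruent and therefore equal. Their upper right entries are
$2-v_r$ and $1$, so $v_r=1$. Thus $\psi$ fixes the four generators of
$\Gamma$, and with them the frame.
\end{proof}

\subsection{Descent of the conjugator}

\begin{theorem}[Normalization]\label{thm:normalization}
Under the hypotheses of Theorem~\ref{thm:B}\textup{(1)}, there is
$g\in G_Q(A)$, $g\equiv h$, such that $\Int(g^{-1})\circ\Psi$ fixes the
frame and maps $y_\gamma(S_\gamma)$ into $y_\gamma(A_\gamma)$ for all
$\gamma$.
\end{theorem}

\begin{proof}
As $E_A$ is normal in $G_Q(A)$, we may assume $h=1$.
Let $B$ be a strict Henselization of $A$.
By Proposition~\ref{prop:groups}(2), applied to $A$ and to its residue
field, $\pi_E^{-1}\circ\Psi$ satisfies the hypothesis of
Proposition~\ref{prop:split}. The resulting $g\in\bG_Q(B)$ solves the
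equations
\[
 g\,y_\gamma(1)\,g^{-1}=\Psi(y_\gamma(1))\qquad(\gamma\in G_2).
\]
These equations are defined over $A$. By Lemma~\ref{lem:frame}, they
have at most one solution over any $A$-algebra. In particular, the two
images of $g$ in $\bG_Q(B\otimes_AB)$ coincide.
Faithful flatness makes $A$ the equalizer of
$B\rightrightarrows B\otimes_AB$, so the coordinates of $g$ lie in $A$.
The element $\delta(g)$ is another solution, whence $g\in G_Q(A)$.
The congruence $g\equiv1$ holds over $A$ because it holds over $B$.
Finally, $\Int(g^{-1})\circ\Psi$ maps $y_\gamma(S_\gamma)$ into
$\bU_\gamma(B)\cap G_Q(A)=y_\gamma(A_\gamma)$.
\end{proof}

\section{Recovery of the ring map}\label{sec:recovery}

It remains to read the ring operations from \eqref{eq:commutators}.
Here we follow \cite[\S4.2]{BBM}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)}]
Take $g$ from Theorem~\ref{thm:normalization} and put
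$\psi=\Int(g^{-1})\circ\Psi$. The formulas
\[
 \psi(y_b(t))=y_b(\eta t),\qquad \psi(y_a(v))=y_a(\eta_0v)
\]
define additive maps $\eta:S\to A$ and $\eta_0:S_0\to A_0$ that
preserve $1$. Since $\psi$ fixes the elements of $\mathcal T$,
\eqref{eq:transport} shows that $\eta$ describes $\psi$ on every short
root subgroup, and $\eta_0$ on every long one.

Applying $\psi$ to \eqref{eq:commutators} and comparing leading factors,
we find
\[
 \eta(vt)=\eta_0(v)\eta(t),\qquad
 \eta(t\times u)=\eta(t)\times\eta(u)
 \qquad(v\in S_0,\ t,u\in S).
\]
The first equation at $t=1$ says that $\eta$ extends $\eta_0$.
The second at $u=1$ says that $\eta$ preserves trace, because
$T(t)=t+t\times1$. Expansion gives
\[
 2tu=t\times u-T(t\times u)+T(t)u+T(u)t
\]
in every coefficient pair. Each term on the right is built from
$\times$, $T$, and multiplication by fixed elements, all of which
$\eta$ respects. As $2\in A^\times$, the map $\eta$ is multiplicative.

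For uniqueness, the values of $\Psi$ on the frame determine $g$ by
Lemma~\ref{lem:frame}. Its values on $y_b(S)$ then determine $\eta$.
\end{proof}

\section{The fixed Lie ring and coefficient actions}\label{sec:lie}

We realize the coefficient actions through the adjoint representation.
No presentation of the groups is required.

\subsection{The bracket}

The root vectors $\xi_r$ and the four simple coroots form a
$\mathbb Z$-basis of $\mathfrak g$. By our choice of root maps,
$\mathfrak S_3$ permutes this basis. Seven vectors are fixed: those of
the long relative roots and the coroot of $a$. The others form seven
triples $(\zeta_0,\zeta_1,\zeta_2)$, permuted through their indices:
one for each short relative root, and the coroots of the $b_i$.

The group $G_Q(R)$ acts on the Lie ring
$L_R=(\mathfrak g\otimes R)^\delta$. An element of $L_R$ is uniquely a
sum of terms $v\zeta$, with $v\in R_0$ and $\zeta$ a fixed basis vector,
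and terms $\sum_i\rho^i(t)\zeta_i$, with $t\in R$ and $(\zeta_i)$ a
triple. These coordinates identify $L_R$ with $R_0^7\oplus R^7$.
Write $\xi_\gamma(t)$ for the term with coordinate $t$ at
$\gamma\in G_2$.

\begin{lemma}[Functoriality]\label{lem:bracket}
Let $\eta:S\to A$ be trace-preserving, with $3\in A^\times$.
Then $\eta(S_0)\subseteq A_0$, the map $\eta$ preserves $\times$, and
applying $\eta$ to the coordinates defines a Lie ring homomorphism
$\eta_L:L_S\to L_A$.
\end{lemma}

\begin{proof}
For $v\in S_0$ we have $3\eta(v)=\eta(Tv)=T(\eta v)\in A_0$.
Thus $\eta_L$ is defined and additive.

Take two elements with a single nonzero coordinate each, say $t$ and
$u$. A coordinate of their bracket is its coefficient at a basis vector
fixed by the transposition $(1\,2)\in\mathfrak S_3$.
It is therefore the value at $t_i=\rho^it$, $u_i=\rho^iu$ of an integral
bilinear form that is invariant under exchanging the indices $1$ and
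$2$. This form does not depend on the coefficient pair.
(For an argument along a fixed basis vector, only the variable with
index $0$ occurs.) The invariant forms are spanned by
\[
 t_0u_0,\quad t_0(u_1+u_2),\quad (t_1+t_2)u_0,\quad
 t_1u_1+t_2u_2,\quad t_1u_2+t_2u_1.
\]
The first four have the values $tu$, $t(Tu-u)$, $(Tt-t)u$, and
$T(tu)-tu$. The last has the value
\[
 t\times u=(Tt-t)(Tu-u)-T(tu)+tu.
\]
All five expressions are preserved by $\eta$.
\end{proof}

Suppose now that $6\in R^\times$. The algebra $\mathfrak g$ is graded by
$G_2\cup\{0\}$, in which a root string has at most four terms.
Hence $(\ad\xi_\gamma(t))^4=0$, and on $\mathfrak g\otimes R$ we have
\begin{equation}\label{eq:exp}
 \Ad(y_\gamma(t))=\sum_{m=0}^3\frac{(\ad\xi_\gamma(t))^m}{m!}.
\end{equation}
Indeed, with indeterminates in place of the $\rho^it$, this is the
product formula for commuting exponentials over $\mathbb Q$, and both
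sides have coefficients in $\mathbb Z[1/6]$.

\begin{lemma}[Faithfulness]\label{lem:faithful}
If $6\in R^\times$ and $g\in G_Q(R)$ fixes every $\xi_\gamma(1)$,
then $g=1$. In particular, $G_Q(R)$ acts faithfully on $L_R$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\Ad(g)$ commutes with every $\Ad(y_\gamma(1))$ on
$\mathfrak g\otimes R$. The adjoint representation of $\bG_Q$ is
faithful, so Lemma~\ref{lem:frame} applies.
\end{proof}

\subsection{Actions on the groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
The inclusion $\eta(S_0)\subseteq A_0$ is part of
Lemma~\ref{lem:bracket}. The map $\eta$ extends to a trace-preserving
map on $S[1/6]$. Since $S\to S[1/6]$ commutes with $\rho$, it induces a
homomorphism $E_S\to E_{S[1/6]}$ compatible with the root maps.
We may therefore assume $6\in S^\times$.
Lemma~\ref{lem:bracket} and \eqref{eq:exp} give
\begin{equation}\label{eq:intertwine}
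 \eta_L\circ\Ad(y_\gamma(t))=\Ad(y_\gamma(\eta t))\circ\eta_L.
\end{equation}
Take a word in root elements that equals $1$ in $E_S$, and let
$g\in E_A$ be obtained by applying $\eta$ to its parameters.
By \eqref{eq:intertwine}, $g$ fixes the image of $\eta_L$ pointwise.
That image contains every $\xi_\gamma(1)$, so $g=1$ by
Lemma~\ref{lem:faithful}. Thus $\phi_\eta$ is well defined.
It is unique because it is prescribed on generators.
\end{proof}

\begin{proposition}[The full adjoint group]\label{prop:extension}
Let $R$ be local with $6\in R^\times$, and let $\eta\in\Aut_T(R,\rho)$.
Then $\phi_\eta$ is an automorphism of $E_R$ and extends to an
automorphism $\Phi_\eta$ of $G_Q(R)$.
\end{proposition}

\begin{proof}
Regard $G_Q(R)=E_RH_Q$ as a subgroup of $\Aut(L_R)$.
By \eqref{eq:intertwine}, conjugation by $\eta_L$ maps $E_R$ into itself
and induces $\phi_\eta$. Let $h(u,v)\in H_Q$ be the point at which
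$b_0$ and $a$ take the values $u\in R^\times$ and $v\in R_0^\times$.
Put $u^\#=\rho(u)\rho^2(u)=\tfrac12\,u\times u$.
The point $h(u,v)$ fixes the coroot coordinates of $L_R$. It multiplies
the coordinates at $b,a,c,d,e,f$ by
\[
 u,\qquad v,\qquad uv,\qquad u^\#v,\qquad uu^\#v,\qquad uu^\#v^2,
\]
and those at the opposite roots by the inverses.
Since $\eta$ preserves these expressions,
$\eta_Lh(u,v)\eta_L^{-1}=h(\eta u,\eta v)$.
The same applies to $\eta^{-1}$, so $\eta_L$ normalizes both $E_R$ and
$G_Q(R)$. Take for $\Phi_\eta$ the conjugation by $\eta_L$.
\end{proof}

\section{Proof of the classification}\label{sec:classification}

Let $R$ be local with $6\in R^\times$ and residue field $k$.
We show that every automorphism of $E_R$ satisfies the hypothesis of
Theorem~\ref{thm:B}(1).

\subsection{The residue field}

The following classical results are quoted without proof.

\begin{theorem}[Groups over fields]\label{thm:fields}
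Let $F$ be a field of characteristic different from $2$ and $3$, and let
$\bH$ be a quasi-split absolutely simple adjoint $F$-group.
Let $\bH(F)^+$ be generated by the $F$-points of the unipotent radicals
of two opposite Borel $F$-subgroups.
\begin{enumerate}
\item The group $\bH(F)^+$ is nonabelian simple.
\item Each automorphism of $\bH(F)^+$ is induced by a semilinear
automorphism of $\bH$, that is, by some $\nu\in\Aut(F)$ followed by an
$F$-isomorphism ${}^\nu\bH\to\bH$.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite{Tits}. Part (2) is due to Steinberg
\cite{Steinberg1960} for finite $F$ and to Borel and Tits
\cite[Theorem~8.11]{BT} for infinite $F$.

Put $F=k^{\bar\rho}$. Then $G_Q(k)=\bH(F)$ and $E_k=\bH(F)^+$ for a
group $\bH$ as in the theorem. If $\bar\rho\ne\id$, it is the quasi-split
form ${}^3D_4$ defined by the cyclic cubic extension $k/F$.
If $\bar\rho=\id$, it is the fixed group of $\tau$, which is split $G_2$,
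pinned by $j_a$ and the diagonal product of the $j_{b_i}$.
See \cite[\S11]{Steinberg} and \cite[\S8]{SteinbergEnd}.

\begin{lemma}[The residual frame]\label{lem:residual}
For $\sigma\in\Aut(E_k)$, there is $\bar h\in G_Q(k)$ such that
$\Int(\bar h^{-1})\circ\sigma$ fixes the frame.
\end{lemma}

\begin{proof}
The standard pinning of $\bH$ over a separable closure of $F$ is stable
under the Galois group. So is its image under a semilinear automorphism
inducing $\sigma$. An adjoint group acts simply transitively on its
pinnings. The element $\bar h$ carrying the first pinning to the second
is therefore Galois invariant, and lies in $\bH(F)$.
A semilinear automorphism preserving the pinning permutes the simple
rank-one homomorphisms by a diagram symmetry. It thus fixes
$y_{\pm a}(1)$ and $y_{\pm b}(1)$, and hence the frame.
\end{proof}

\subsection{The kernel of reduction}

\begin{proposition}[Normal subgroups]\label{prop:kernel}
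The group $N_R=\ker(E_R\to E_k)$ is proper and contains every proper
normal subgroup of $E_R$. In particular, it is characteristic.
\end{proposition}

\begin{proof}
The quotient $E_R/N_R=E_k$ is nonabelian simple by
Proposition~\ref{prop:groups}(4) and Theorem~\ref{thm:fields}(1).
So $N_R$ is proper, and a normal subgroup $K\not\subseteq N_R$ maps onto
$E_k$. Let $n\in\mathcal T$ represent the longest Weyl element, and
choose $x\in K$ with $x\equiv n$. Lemma~\ref{lem:cell} gives
$x=nu^-hu^+$ with $u^\pm\in U^\pm$ and $h\in H_Q$. Then
\[
 xU^+x^{-1}=uU^-u^{-1},\qquad u=nu^-n^{-1}\in U^+.
\]
Thus $U^+$ and $U^-$ have the same image in $E_R/K$.
They generate $E_R$, so $E_R/K$ is a quotient of the nilpotent group
$U^+$. It is also perfect, by Proposition~\ref{prop:groups}(3).
Hence $K=E_R$.
\end{proof}

\subsection{Automorphisms of the four groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
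Part (1) is contained in Proposition~\ref{prop:groups}.
Proposition~\ref{prop:extension} constructs $\phi_\eta$ and $\Phi_\eta$.
As $E_R$ is normal in $G_Q(R)$, every pair $(g,\eta)$ gives an
automorphism of both adjoint groups.

\smallskip\noindent\emph{The elementary adjoint group.}
Let $\alpha\in\Aut(E_R)$. By Proposition~\ref{prop:kernel}, it induces an
automorphism of $E_k$. Lemma~\ref{lem:residual} provides $\bar h$, which
lifts to $h\in G_Q(R)$ by Proposition~\ref{prop:groups}(4).
Theorem~\ref{thm:B} now gives $\alpha=\Int(g)\circ\phi_\eta$ for a unique
$g\in G_Q(R)$ and a unique trace-preserving endomorphism $\eta$ of $R$.
The map $\phi_\eta$ is an automorphism, and its inverse fixes the frame.
By Theorem~\ref{thm:B} and Lemma~\ref{lem:frame}, this inverse is
$\phi_{\eta'}$ for some $\eta'$. Evaluating on $y_b(R)$ shows that
$\eta'$ is inverse to $\eta$. Thus $\eta\in\Aut_T(R,\rho)$.

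\smallskip\noindent\emph{The full adjoint group.}
Since $E_R$ is the derived group of $G_Q(R)$, there is a restriction map
$\Aut(G_Q(R))\to\Aut(E_R)$. If $\alpha$ lies in its kernel and
$x\in G_Q(R)$, then $x^{-1}\alpha(x)$ centralizes $E_R$, and
Lemma~\ref{lem:frame} gives $\alpha(x)=x$. Restriction is therefore
injective, which proves the uniqueness of $\Phi_\eta$.
It sends $\Int(g)\circ\Phi_\eta$ to $\Int(g)\circ\phi_\eta$, so the
classification for $G_Q(R)$ follows from that for $E_R$.

\smallskip\noindent\emph{The simply connected groups.}
For $g\in G_Q(R)$, the automorphism $\Ad_P(g)$ commutes with $\delta$.
It therefore preserves $G_P(R)=E_P(R)$, and
$\pi_E\circ\Ad_P(g)=\Int(g)\circ\pi_E$ there.
Transporting the classification for $E_R$ through $\pi_E$ gives the
last bijection.
\end{proof}

\end{document}
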